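\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bH}{\mathbb H}
\newcommand{\bK}{\mathbb K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\vt}{\vartheta_n}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tp}[1]{{}^{\sf t}\!#1}

\title{Efficient estimation of the volatility change point\\ in a stochastic differential equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An It\^o process with unknown drift and volatility $\sigma(X_t,\theta)$ is observed, together with the covariate $X$, at $n$ equidistant times. The parameter $\theta$ changes by an amount $\vt$ at an unknown time. We construct change point estimators that require no tuning constant, no initial estimator and no prior interval for the change. They converge at the rate $n\vt^2$ in the whole range $n\vt^2\to\infty$, for every semimartingale covariate and for fractional Brownian covariates of any Hurst index, and we identify their limit laws. For diffusions with exogenous covariates we prove a lower bound on the risk of all estimators, which one of our estimators attains. For small changes the bound is $16\zeta(3)\approx19.23$, against $26$ for the quasi-maximum likelihood estimator. Counterexamples show that the conditions on the size of the change, on the covariate and on identifiability cannot be dropped.
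\end{abstract}

\noindent{\bf keywords} It\^o processes, high-frequency data, change point, volatility, asymptotic efficiency

\section{Introduction}

Locating a change in the law of a sequence of observations is a classical problem; see Cs\"org\H o and Horv\'ath (1997). For the volatility of a discretely observed diffusion, De Gregorio and Iacus (2008) studied a least squares estimator. Iacus and Yoshida (2012), cited below as IY, treated the general model $dY_t=b_tdt+\sigma(X_t,\theta)dW_t$. They proved that a quasi-maximum likelihood estimator of the change point converges at the rate $n\vt^2$, where $\vt$ is the size of the change, and they derived its limit law.

The theorems of IY rest on three restrictions. First, when $\sigma$ is Lipschitz in $x$, the modulus of continuity of $X$ at scale $1/n$ must be $o_p(\vt)$. This excludes covariates with jumps, and it requires $\vt\gg n^{-H}\sqrt{\log n}$ for a fractional Brownian motion of index $H$. Second, estimators of both parameter values with error $o_p(\vt)$ must be supplied. Third, for small changes the information matrix must be nonsingular at the single point $X_{t^*}$, which allows only one parameter when $Y$ is scalar. The efficiency of the estimator is not discussed.

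Tonaki, Kaino and Uchida (2021) carried the method over to ergodic diffusions. They also start from initial estimators, computed outside an interval that is known, or found by tests, to contain the change. Bibinger, Jirak and Vetter (2017) studied the nonparametric problem, in which the detection boundary is larger and depends on the H\"older regularity of the volatility. In the Gaussian white noise model, Ibragimov and Has'minskii (1981) showed that the Bayes estimator of a discontinuity is efficient and that the maximum likelihood estimator is not. The normalized quadratic risks are $16\zeta(3)$ and $26$; the first value is due to Rubin and Song (1995). We know of no corresponding result for the model of IY.

In this paper we remove the three restrictions and determine the optimal risk. A minimum distance fit of the realized covariance is used to subtract the effect of the covariate from the squared increments. The corrected data are then treated as if the volatility were constant on each side of the change. With this construction the covariate matters only through the error of an ordinary Riemann sum, and that error is negligible for very rough processes as well. A new construction is needed: the estimator of IY can be inconsistent when $H<1/4$, even if the true parameter values are plugged in.

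Section \ref{sec:model} describes the model and the estimators. Sections \ref{sec:rate} and \ref{sec:law} give the rate and the limit laws, and Section \ref{sec:eff} proves efficiency. Section \ref{sec:cov} verifies the condition on the covariate and contains the counterexamples. References to numbered statements of IY follow the preprint version.

\section{Estimators for the change point of the volatility}\label{sec:model}

We take $[0,1]$ as the observation interval; other horizons reduce to this one by a linear change of time. Let $W$ be an $r$-dimensional Wiener process on a stochastic basis $(\Omega,\cF,(\cF_t),P)$. For each $n$, the $d$-dimensional process $Y^n$ satisfies
\[
dY^n_t=b^n_t\,dt+\sigma(X^n_t,\theta^n_t)\,dW_t,\qquad
\theta^n_t=\theta_0^*\ \ (t<t_n^*),\qquad \theta^n_t=\theta_1^*\ \ (t\ge t_n^*).
\]
The function $\sigma$ is known. The drift $b^n$, the values $\theta_0^*,\theta_1^*\in\Theta\subset\R^{d_0}$ and the time $t_n^*$ are unknown. We assume $t_n^*\to t^*\in(0,1)$. The dependence on $n$ allows $X^n$ to contain $Y^n$, and it is also needed for local risk bounds. The data are $(X^n_{t_i},Y^n_{t_i})$, $0\le i\le n$, where $t_i=ih$ and $h=1/n$. Put
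\[
I_i=[t_{i-1},t_i),\qquad k^*=[nt_n^*],\qquad \vt=|\theta_1^*-\theta_0^*|.
\]
As in IY, there are two cases.
\begin{description}
\item[(A)] $\theta_0^*\ne\theta_1^*$ do not depend on $n$.
\item[(B)] $\theta_0^*$ and $\theta_1^*$ tend to an interior point $\theta^*$ of $\Theta$, $n\vt^2\to\infty$, and $\vt^{-1}(\theta_1^*-\theta_0^*)\to\eta$.
\end{description}
We write $A^{\otimes2}=A\,\tp A$, $A[B]=\Tr(A\,\tp B)$, $|A|^2=A[A]$ and $S=\sigma^{\otimes2}$.

\begin{description}
\item[{[H]}] (i) $\Theta$ is compact, $\mathcal X\subset\R^{d_1}$ is closed, $\sigma$ is continuous on $\mathcal X\times\Theta$, and $S$ is positive definite there. In Case (B), $\partial_\theta S$ exists and is continuous on $\mathcal X\times U$ for a neighbourhood $U$ of $\theta^*$.

(ii) $X^n$ and $X$ are adapted c\`adl\`ag processes with values in $\mathcal X$, $\sup_t|X^n_t-X_t|\to^p0$, and $X$ is a.s.\ continuous at $t^*$.

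(iii) $b^n$ is progressively measurable, $\int_0^1|b^n_t|^2dt=O_p(1)$, and $\int_{|t-t^*|\le\delta_n}|b_t^n|^2dt\to^p0$ whenever $\delta_n\to0$.
\end{description}

For an array $a=(a_i)_{1\le i\le n}$ of random matrices, depending on $n$, define
\[
\bS_j(a)=\sum_{i\le j}a_i-\sum_{i\le k^*}a_i,\qquad
a^\sharp(x)=\vt\max\{|\bS_j(a)|:\ 0\le j\le n,\ \vt^2|j-k^*|\le x\}.
\]
Call $a$ \emph{negligible} if $\sup_{x\ge1}a^\sharp(x)/x\to^p0$. Our only further requirement on the covariate is the following.
\begin{description}
\item[{[R]}] For $k=0,1$, the array
$\rho^k_i=n\int_{I_i}\{S(X^n_t,\theta_k^*)-S(X^n_{t_{i-1}},\theta_k^*)\}\,dt$
is negligible.
\end{description}

\begin{remark}
Condition [R] concerns sums of the errors $\rho_i^k$, so it benefits from cancellation. By Proposition \ref{prop:R} it always holds in Case (A), and it follows from the assumptions of IY. If $S$ is locally Lipschitz in $x$, it holds for semimartingales and for fractional Brownian motions, with no further restriction on $\vt$.
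\end{remark}

The estimators are built in two steps. Let $Q_i=n(Y^n_{t_i}-Y^n_{t_{i-1}})^{\otimes2}$. Let $\lambda_i(t)\in[0,1]$ be the fraction of $I_i$ that lies before $t$, and put
\begin{align*}
m_i(t;\theta_0,\theta_1)&=\lambda_i(t)S(X^n_{t_{i-1}},\theta_0)+(1-\lambda_i(t))S(X^n_{t_{i-1}},\theta_1),\\
\mathbb D_n(t;\theta_0,\theta_1)&=\max_{j\le n}\Big|h\sum_{i\le j}\{Q_i-m_i(t;\theta_0,\theta_1)\}\Big|.
\end{align*}
In the first step, $(\bar t,\bar\theta_0,\bar\theta_1)$ is any measurable minimizer of the continuous function $\mathbb D_n$ on $[0,1]\times\Theta^2$. In the second step, set
\begin{gather*}
\bar S_k=S(X^n_{[n\bar t]/n},\bar\theta_k),\qquad
\Sigma_i(t)=\lambda_i(t)\bar S_0+(1-\lambda_i(t))\bar S_1,\\
V_i=Q_i-m_i(\bar t;\bar\theta_0,\bar\theta_1)+\Sigma_i(\bar t),\qquad
\Psi_n(t)=\sum_{i=1}^n\big\{\log\det\Sigma_i(t)+\Sigma_i(t)^{-1}[V_i]\big\}.
\end{gather*}
Thus $V_i$ is a residual of the first step added to a frozen volatility. We define
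\[
\hat t_n=\mathop{\rm argmin}_{t\in\{t_0,\dots,t_n\}}\Psi_n(t),\qquad
\tilde t_n=\frac{\int_0^1t\,e^{-\Psi_n(t)/2}dt}{\int_0^1e^{-\Psi_n(t)/2}dt},
\]
taking the smallest minimizer in case of a tie.

\section{Rate of convergence}\label{sec:rate}

Let $\theta_k^\infty=\lim_n\theta_k^*$, $\sigma_k=\sigma(X_{t^*},\theta_k^\infty)$ and $S_k=\sigma_k^{\otimes2}$. Put $D=\vt^{-1}(S_1-S_0)$ in Case (A) and $D=\partial_\theta S(X_{t^*},\theta^*)[\eta]$ in Case (B), where the bracket denotes the directional derivative. In both cases the change has to be visible.
\begin{description}
\item[{[A]}] $D\neq0$ a.s.
\end{description}
In Case (B) we also ask that the parameter be identifiable from each of the two segments.
\begin{description}
\item[{[B]}] Almost surely, for $J=(0,t^*)$ and for $J=(t^*,1)$: if $S(X_t,\theta)=S(X_t,\theta^*)$ for all $t\in J$, then $\theta=\theta^*$; and if $\partial_\theta S(X_t,\theta^*)[e]=0$ for all $t\in J$, then $e=0$.
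\end{description}
Condition [B] may be replaced by the assumption used in IY.
\begin{description}
\item[{[C]}] $\Theta$-valued estimators with $\hat\theta_k-\theta_k^*=o_p(\vt)$, $k=0,1$, are given.
\end{description}
When we rely on [C], we take $\bar\theta_k=\hat\theta_k$ and minimize $\mathbb D_n$ over $t$ only.

\begin{theorem}\label{thm:rate}
Assume {\rm[H]}, {\rm[R]} and {\rm[A]}. In Case {\rm(B)} assume also {\rm[B]} or {\rm[C]}. Then $n\vt^2(\hat t_n-t_n^*)$ and $n\vt^2(\tilde t_n-t_n^*)$ are tight.
\end{theorem}

\begin{remark}
In Case (A) neither identifiability of $\theta$ nor differentiability in $\theta$ is required. The hypotheses of Theorem 1 of IY imply ours, with [C], after shrinking $\Theta$ to a compact set and passing to subsequences along which $\eta$ exists.
\end{remark}

The proof uses three lemmas. Let $N_x=\{i:\vt^2|i-k^*|\le x\}$. For fixed $x$, the cells $I_i$ with $i\in N_x$ shrink to $t^*$. Call an array $a$ \emph{moderate} if
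\[
\lim_{L\to\infty}\limsup_{n\to\infty}P\Big[\sup_{x\ge L}a^\sharp(x)/x>\delta\Big]=0\qquad\text{for every }\delta>0.
\]
Moderate arrays form a vector space, and so do negligible ones. An array is negligible if and only if it is moderate and $a^\sharp(L)\to^p0$ for every $L$.

\begin{lemma}\label{lem:arr}
{\rm(a)} If $a$ is moderate, then $a^\sharp(L)=O_p(1)$ for every $L$, and $h\max_j|\sum_{i\le j}a_i|=o_p(\vt)$.

{\rm(b)} Suppose that for every $\delta>0$ there are a constant $C$ and events $\Omega_n$ such that $\liminf P[\Omega_n]\ge1-\delta$ and $E[1_{\Omega_n}a^\sharp(x)]\le C\sqrt x$ for all $x\ge1$ and $n$. Then $a$ is moderate.

{\rm(c)} If $\max_i|a_i|=o_p(\vt)$, then $a$ is negligible. The same holds if $\sum_i|a_i|^2=O_p(1)$ and $\sum_{i\in N_L}|a_i|^2\to^p0$ for every $L$.
\end{lemma}

\begin{proof}
For (a), note that $a^\sharp$ is nondecreasing and that $h\max_j|\sum_{i\le j}a_i|\le2\vt a^\sharp(x_n)/x_n$ with $x_n=n\vt^2\to\infty$. Part (b) follows from
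\begin{equation}\label{dyadic}
\sup_{x\ge L}\frac{a^\sharp(x)}x\le\sum_{l\ge0}\frac{a^\sharp(2^{l+1}L)}{2^lL},
\end{equation}
since the right side has expectation at most $5C/\sqrt L$ on $\Omega_n$. For (c), use $a^\sharp(x)\le x\vt^{-1}\max_i|a_i|$ and $a^\sharp(x)^2\le x\sum_{i\in N_x}|a_i|^2$.
\end{proof}

Define the noise and its frozen version by
\[
\xi_i=Q_i-m_i(t_n^*;\theta_0^*,\theta_1^*),\qquad
\xi_i^\circ=(z_i^\circ)^{\otimes2}-\lambda_i(t_n^*)S_0-(1-\lambda_i(t_n^*))S_1,
\]
where $z_i^\circ=\sqrt n\,\sigma_0\int_{I_i}1_{\{t<t_n^*\}}dW_t+\sqrt n\,\sigma_1\int_{I_i}1_{\{t\ge t_n^*\}}dW_t$.

\begin{lemma}\label{lem:noise}
Under {\rm[H]} and {\rm[R]}, $\xi$ is moderate and $(\xi-\xi^\circ)^\sharp(L)\to^p0$ for every $L$.
\end{lemma}

\begin{proof}
Put $z_i=\sqrt n\int_{I_i}\sigma(X_t^n,\theta_t^n)dW_t$ and $y_i=\sqrt n\int_{I_i}b^n_tdt$. Then $\xi=\rho+\nu+\mu$ with
\begin{gather*}
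\rho_i=n\int_{I_i}S(X^n_t,\theta^n_t)dt-m_i(t_n^*;\theta_0^*,\theta_1^*),\qquad
\nu_i=(z_i+y_i)^{\otimes2}-z_i^{\otimes2},\\
\mu_i=z_i^{\otimes2}-n\int_{I_i}S(X^n_t,\theta^n_t)dt.
\end{gather*}
We have $\rho_i=\rho_i^0$ for $i\le k^*$ and $\rho_i=\rho_i^1$ for $i\ge k^*+2$. The entries $\rho_{k^*+1}$ and $\rho^1_{k^*+1}$ tend to zero in probability by [H](ii). Hence $\rho$ is negligible.

For the other two arrays we may assume that $\sigma$ is bounded. Indeed $\sup_t|X_t^n|=O_p(1)$, so multiplying $\sigma$ by a continuous cutoff changes nothing on an event of probability close to one. With $B_x=\sum_{i\in N_x}\int_{I_i}|b^n_t|^2dt$, the Cauchy--Schwarz inequality gives
\[
\nu^\sharp(x)\le\vt B_x+2B_x^{1/2}\Big(\vt^2\sum_{i\in N_x}|z_i|^2\Big)^{1/2}.
\]
The expression in parentheses has mean at most $Cx$ for $x\ge1$. By [H](iii) and Lemma \ref{lem:arr}(b), $\nu$ is negligible.

The $\mu_i$ are martingale differences with bounded second moments. Doob's inequality therefore gives $E[\mu^\sharp(x)^2]\le Cx$; on the left of $k^*$ we bound a backward sum by twice the maximum of the forward sums over the same block. Thus $\mu$, and hence $\xi$, is moderate.

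Fix $L$, and let $s_n$ be the left end point of $\bigcup_{i\in N_L}I_i$. For $i\in N_L$, define $\mu_i'$ like $\mu_i$, with the integrand $\sigma(X_{s_n},\theta_0^\infty)$ before $t_n^*$ and $\sigma(X_{s_n},\theta_1^\infty)$ afterwards. On these cells the two integrands are bounded, and their difference tends to zero uniformly in probability. The Burkholder--Davis--Gundy inequality gives $\max_{i\in N_L}E|\mu_i-\mu_i'|^2\to0$, so $(\mu-\mu')^\sharp(L)\to^p0$ by Doob's inequality.

Finally, $\xi_i^\circ=\sum_{k,l=0}^1\sigma_kU_i^{kl}\,\tp\sigma_l$, where each $U^{kl}$ is an array of independent centred matrices with bounded variances. The same formula holds for $\mu'_i$ with $\sigma(X_{s_n},\theta_k^\infty)$ in place of $\sigma_k$. Since $(U^{kl})^\sharp(L)=O_p(1)$ and $X_{s_n}\to X_{t^*}$, we get $(\mu'-\xi^\circ)^\sharp(L)\to^p0$.
\end{proof}

Let $e_i=V_i-\Sigma_i(t_n^*)$. The next lemma says that the first step removes the covariate, uniformly over the whole sample.

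\begin{lemma}\label{lem:pilot}
Under the assumptions of Theorem \ref{thm:rate},
\begin{equation}\label{pilot}
\bar S_k\to^pS_k,\qquad \vt^{-1}(\bar S_1-\bar S_0)\to^pD,\qquad \max_{i\le n}|e_i-\xi_i|=o_p(\vt).
\end{equation}
\end{lemma}

\begin{proof}
(i) By Lemmas \ref{lem:arr}(a) and \ref{lem:noise}, $\mathbb D_n(t_n^*;\theta_0^*,\theta_1^*)=o_p(\vt)$. Under [C], also $\mathbb D_n(t_n^*;\hat\theta_0,\hat\theta_1)=o_p(\vt)$. In either case the minimum of $\mathbb D_n$ is $o_p(\vt)$. Write $k(s)=1_{\{s\ge t_n^*\}}$, $l(s)=1_{\{s\ge\bar t\}}$ and
\[
g_n(s)=S(X^n_{t_{i-1}},\bar\theta_{l(s)})-S(X^n_{t_{i-1}},\theta^*_{k(s)})\qquad(s\in I_i).
\]
The triangle inequality gives
\begin{equation}\label{gn}
\vt^{-1}\max_j\Big|\int_0^{t_j}g_n(s)ds\Big|\to^p0.
\end{equation}
By the subsequence criterion we may assume that (\ref{gn}), the convergence in [H](ii) and, if it is used, the convergence in [C] hold almost surely. Fix a sample point, and any subsequence along which $(\bar t,\bar\theta_0,\bar\theta_1)$ has a limit $(t',\theta_0',\theta_1')$. It suffices to prove the three assertions along this subsequence. We use the following consequence of (\ref{gn}).
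\begin{quote}
$(*)$ Let $\liminf c_n/\vt>0$. If $g_n/c_n$ converges a.e.\ on an open interval, boundedly on compact subintervals, then its limit vanishes a.e.\ there.
\end{quote}
Note that $X^n_{[ns]/n}\to X_s$ at every continuity point $s$ of $X$.

(ii) In Case (A), apply $(*)$ with $c_n=1$. It gives
\[
S(X_s,\theta'_{1\{s>t'\}})=S(X_s,\theta^*_{1\{s>t^*\}})\qquad\text{for a.e. }s.
\]
If $t'\ne t^*$, the left side is continuous at $t^*$, whereas the right side jumps there by [A]. So $t'=t^*$. By right continuity, and continuity at $t^*$, we have $S(X_s,\theta_0')=S(X_s,\theta_0^*)$ on $[0,t^*]$ and $S(X_s,\theta_1')=S(X_s,\theta_1^*)$ on $[t^*,1)$.

(iii) In Case (B) suppose that $t'\le t^*$; the other case is symmetric. We first show that $\bar\theta_1-\theta_1^*=o(\vt)$. Under [C] this is assumed. Under [B], $(*)$ on $(t^*,1)$ with $c_n=1$ gives $\theta_1'=\theta^*$. If the claim failed, we could pass to a subsequence on which $c_n=|\bar\theta_1-\theta_1^*|$ satisfies $\liminf c_n/\vt>0$ and $(\bar\theta_1-\theta_1^*)/c_n$ tends to a unit vector $e$. Then $(*)$ would give $\partial_\theta S(X_s,\theta^*)[e]=0$ on $(t^*,1)$, contrary to [B].

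If $t'<t^*$, apply $(*)$ on $(t',t^*)$ with $c_n=\vt$. This yields $\partial_\theta S(X_s,\theta^*)[\eta]=0$ on that interval, and letting $s\uparrow t^*$ contradicts [A]. Hence $t'=t^*$. The preceding argument, now on $(0,t^*)$, gives $\bar\theta_0-\theta_0^*=o(\vt)$.

(iv) In both cases $\bar t\to t^*$, and the first two assertions of (\ref{pilot}) follow from (ii) and (iii). With $x=X^n_{t_{i-1}}$, the difference $e_i-\xi_i$ is the average over $s\in I_i$ of
\[
\big\{S(x,\theta^*_{l(s)})-S(x,\bar\theta_{l(s)})\big\}
+(k(s)-l(s))\big\{S(x,\theta_1^*)-S(x,\theta_0^*)-(\bar S_1-\bar S_0)\big\}.
\]
The first term is $o(\vt)$ uniformly in $s$, by (ii) and (iii). The second vanishes unless $s$ lies between $\bar t$ and $t_n^*$. For such $s$ we have $x\to X_{t^*}$ uniformly, so the last braces equal $\vt(D-D+o(1))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
For positive definite $A,B$ let
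\[
q(A,B)=\Tr(A^{-1}B-I_d)-\log\det(A^{-1}B).
\]
This is positive for $A\ne B$, and $q(A,B)\sim\frac12\Tr\{(A^{-1}(B-A))^2\}$ as $B-A\to0$. For $t=t_n^*+v/(n\vt^2)\in[0,1]$ put $\bH_n(v)=\Psi_n(t)-\Psi_n(t_n^*)$. Then
\[
\bH_n(v)=\sum_i\Big\{q\big(\Sigma_i(t),\Sigma_i(t_n^*)\big)+\big(\Sigma_i(t)^{-1}-\Sigma_i(t_n^*)^{-1}\big)[e_i]\Big\}.
\]
Define
\[
w_n=\vt^{-1}(\bar S_0^{-1}-\bar S_1^{-1}),\qquad
\gamma_n^+=\vt^{-2}q(\bar S_0,\bar S_1),\qquad \gamma_n^-=\vt^{-2}q(\bar S_1,\bar S_0).
\]
By (\ref{pilot}) and [A], $w_n\to^pS_0^{-1}DS_1^{-1}$, and $\gamma_n^\pm$ converge in probability to a.s.\ positive limits.

Let $j=[nt]$. Only cells that meet the interval between $t_n^*$ and $t$ contribute to $\bH_n(v)$. On all of them except possibly $I_{k^*+1}$ and $I_{j+1}$, the pair $(\Sigma_i(t),\Sigma_i(t_n^*))$ equals $(\bar S_0,\bar S_1)$ if $v>0$, and $(\bar S_1,\bar S_0)$ if $v<0$. With $\pm$ the sign of $v$ and $e_{n+1}=0$, we obtain
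\begin{equation}\label{expand}
\big|\bH_n(v)-\gamma_n^\pm|v|-w_n[\vt\bS_j(e)]\big|\le C_n\big(\vt^2+\vt|e_{k^*+1}|+\vt|e_{j+1}|\big),
\end{equation}
where $C_n=O_p(1)$ does not depend on $v$. In particular,
\[
\big|\bH_n(v)-\gamma_n^\pm|v|\big|\le C_n'\big\{1+e^\sharp(|v|+2\vt^2)\big\},\qquad C_n'=O_p(1).
\]
The array $e$ is moderate by Lemmas \ref{lem:arr}(c), \ref{lem:noise} and \ref{lem:pilot}. Consequently $\sup_{|v|\le L}|\bH_n(v)|=O_p(1)$ for every $L$, and for every $\delta>0$ there are $c,L>0$ such that
\begin{equation}\label{growth}
\liminf_{n\to\infty}P\big[\bH_n(v)\ge c|v|\text{ whenever }|v|\ge L\big]\ge1-\delta.
\end{equation}
The grid point $t_{k^*}$ corresponds to some $|v|\le\vt^2$, where $\bH_n=O_p(1)$. So (\ref{growth}) gives the assertion for $\hat t_n$. The same two estimates show that $\int|v|e^{-\bH_n/2}dv$ and $(\int e^{-\bH_n/2}dv)^{-1}$ are $O_p(1)$, which gives the assertion for $\tilde t_n$.
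\end{proof}

\section{Asymptotic distribution of the estimators}\label{sec:law}

We begin with Case (B), where $S_0=S_1$. Let $\Gamma=\frac12\Tr\{(S_0^{-1}D)^2\}$. Let $\mathcal W$ be a two-sided standard Wiener process independent of $\cF$, and put
\[
\hat u=\mathop{\rm argmax}_{u\in\R}\Big\{\mathcal W(u)-\frac{|u|}2\Big\},\qquad
\tilde u=\frac{\int u\,e^{\mathcal W(u)-|u|/2}du}{\int e^{\mathcal W(u)-|u|/2}du}.
\]
It is known that $\hat u$ is a.s.\ unique, that $E\hat u^2=26$ and that $E\tilde u^2=16\zeta(3)$ (Ibragimov and Has'minskii, 1981; Rubin and Song, 1995). The symbol $\to^{d_s}$ denotes $\cF$-stable convergence in law.

\begin{theorem}\label{thm:B}
In Case {\rm(B)}, under the assumptions of Theorem \ref{thm:rate},
\begin{align*}
n\vt^2\,(\hat t_n-t_n^*,\ \tilde t_n-t_n^*)&\to^{d_s}\Gamma^{-1}(\hat u,\tilde u),\\
n\,q(\bar S_0,\bar S_1)\,(\hat t_n-t_n^*,\ \tilde t_n-t_n^*)&\to^{d_s}(\hat u,\tilde u).
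\end{align*}
\end{theorem}

The law of $\Gamma^{-1}\hat u$ is the limit in Theorem 2 of IY. In the second line the normalization is observable and the limit is free of parameters, so it yields confidence intervals.

\begin{proof}
Let $\cG_\delta=\sigma(W_t-W_{t^*}:|t-t^*|\le\delta)$. The intersection of these $\sigma$-fields is independent of all increments of $W$ away from $t^*$. By continuity of $W$ it is independent of itself, hence trivial. So $E[Z\mid\cG_\delta]\to EZ$ in $L^1$ as $\delta\downarrow0$, for every bounded $Z$. It follows that if $\cG_{\delta_n}$-measurable variables with $\delta_n\to0$ converge in law, then they converge stably to a limit independent of $\cF$.

Fix $L$. In Case (B), $\xi_i^\circ=\sigma_0\{n(W_{t_i}-W_{t_{i-1}})^{\otimes2}-I_r\}\tp\sigma_0$. Hence $\vt\max_{i\in N_{L+1}}|\xi_i^\circ|\to^p0$. Lemmas \ref{lem:noise} and \ref{lem:pilot} give $(e-\xi^\circ)^\sharp(L+2)\to^p0$. Thus (\ref{expand}) becomes
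\[
\sup_{|v|\le L}\big|\bH_n(v)-\Gamma|v|-w[\vt\bS_{[nt]}(\xi^\circ)]\big|\to^p0,\qquad w=S_0^{-1}DS_0^{-1}.
\]
For a standard normal vector $g$ independent of $\cF$, the conditional variance of $w[(\sigma_0g)^{\otimes2}]$ is $2\Tr\{(wS_0)^2\}=4\Gamma$. Apply Donsker's theorem to the matrices $n(W_{t_i}-W_{t_{i-1}})^{\otimes2}-I_r$, and use the first paragraph. We find that $\bH_n$ converges stably, for the uniform topology on compact sets, to
\[
\bH(v)=\Gamma|v|-2\mathcal W(\Gamma v).
\]
The limit is continuous and has a unique minimizer, the grid has mesh $\vt^2\to0$ on the scale of $v$, and (\ref{growth}) controls large $|v|$. So the minimizer of $\bH_n$ on the grid and the ratio $\int ve^{-\bH_n/2}dv/\int e^{-\bH_n/2}dv$ converge jointly and stably to the corresponding functionals of $\bH$. These are $\Gamma^{-1}\hat u$ and $\Gamma^{-1}\tilde u$. The second assertion follows from $\gamma_n^+\to^p\Gamma$.
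\end{proof}

In Case (A) the position of the change inside its cell matters. For $v\in\R$ and $i\in\mathbb Z$ let
\[
C_i(v)=\int_{i-1}^i\big(S_01_{\{s<v\}}+S_11_{\{s\ge v\}}\big)ds.
\]
Given $\kappa\in\R$, let $z_i$, $i\in\mathbb Z$, be independent with laws $N(0,C_i(\kappa))$ conditionally on $\cF$. Define the finite sum
\[
\bK_\kappa(v)=\sum_{i\in\mathbb Z}\Big\{\log\frac{\det C_i(v)}{\det C_i(\kappa)}+\big(C_i(v)^{-1}-C_i(\kappa)^{-1}\big)[z_i^{\otimes2}]\Big\}.
\]

\begin{theorem}\label{thm:A}
In Case {\rm(A)}, assume {\rm[H]} and {\rm[A]}, and suppose that $nt_n^*-k^*\to\kappa\in[0,1]$. Then
\[
(n\hat t_n-k^*,\ n\tilde t_n-k^*)\to^{d_s}
\Big(\mathop{\rm argmin}_{v\in\mathbb Z}\bK_\kappa(v),\ \frac{\int ve^{-\bK_\kappa(v)/2}dv}{\int e^{-\bK_\kappa(v)/2}dv}\Big).
\]
\end{theorem}

\begin{proof}
Condition [R] holds by Proposition \ref{prop:R}(a). By Lemmas \ref{lem:noise} and \ref{lem:pilot}, $V_{k^*+i}=(z^\circ_{k^*+i})^{\otimes2}+o_p(1)$ for each fixed $i$. By the first paragraph of the preceding proof, $(z^\circ_{k^*+i})_{|i|\le L+1}$ converges stably to $(z_i)_{|i|\le L+1}$. The field $\Psi_n((k^*+v)/n)-\Psi_n(t_n^*)$, $|v|\le L$, is a continuous function of $nt_n^*-k^*$, $\bar S_0$, $\bar S_1$ and these finitely many $V_{k^*+i}$. Hence it converges stably to $\bK_\kappa$ in $C[-L,L]$.

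By the law of large numbers, $\bK_\kappa$ grows linearly at $\pm\infty$. For distinct integers $v,v'$, the difference $\bK_\kappa(v)-\bK_\kappa(v')$ is a nonconstant polynomial in nondegenerate Gaussian variables. So the minimizer on $\mathbb Z$ is a.s.\ unique. We conclude with (\ref{growth}) as before.
\end{proof}

\begin{remark}
The limit in Theorem 3 of IY corresponds to $\kappa=0$, and a restriction of this kind has to be added there. Indeed, the minimizer for $\kappa=1$ is distributed as one plus the minimizer for $\kappa=0$. So $n\hat t_n-k^*$ has no limit law when $t_n^*=t^*$ is irrational. If $\sigma$ is free of $x$ and the parameters are known, $\hat t_n$ is the estimator of IY.
\end{remark}

\section{Asymptotic efficiency}\label{sec:eff}

A lower bound needs a more specific model, since a general covariate could itself reveal $t_n^*$. We consider diffusions with an exogenous covariate.
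\begin{description}
\item[{[M]}] $X^n=(Z,Y^n)$, $Y_0^n=Y_0$ and $b^n_t=\beta(X^n_t,\theta^n_t)$. The process $Z$ is c\`adl\`ag, $\cF_0$-measurable and a.s.\ continuous at $t^*$. The functions $\beta$ and $\sigma$ are bounded, continuous, and Lipschitz in $y\in\R^d$ uniformly in $(z,\theta)$. The matrix $S$ is uniformly positive definite.
\end{description}
Either component of $X^n$ may be absent from $\sigma$ and $\beta$. Put
\[
(\varphi_n,\gamma)=\big(n^{-1},\,q(S_0,S_1)\big)\ \text{ in Case (A)},\qquad
(\varphi_n,\gamma)=\big((n\vt^2)^{-1},\,\Gamma\big)\ \text{ in Case (B)}.
\]
Let $E_u$ refer to the model with change point $t_{n,u}=[nt^*]/n+\varphi_nu$. By Gronwall's lemma, [M] implies [H](ii) and (iii), with a limit $X$ that does not depend on $u$. For $\ell_M(x)=x^2\wedge M$, an integer $L$ and an estimator $T_n$, define
\[
R_n(T_n;L,M)=\frac1{2L}\int_{-L}^LE_u\Big[\ell_M\big(\gamma\varphi_n^{-1}(T_n-t_{n,u})\big)\Big]du.
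\]
Let $\mathcal Z_u(v)=e^{-\bK_u(v)/2}$ in Case (A), and $\mathcal Z_u(v)=e^{-\bH(v-u)/2}$ in Case (B). Let $\Pi_u$ be the probability measure on $\R$ with density proportional to $\mathcal Z_u$. Writing $\mathsf m(\Pi)$ for the mean of $\Pi$, set
\[
\mathcal R=\int_0^1E\big[\gamma^2(\mathsf m(\Pi_u)-u)^2\big]du.
\]
In Case (B), $\mathcal R=16\zeta(3)$.

\begin{theorem}\label{thm:eff}
Assume {\rm[M]}, {\rm[H](i)} and {\rm[A]}.

{\rm(a)} Every sequence of estimators $T_n$, even one that uses $\theta_0^*$, $\theta_1^*$, $\beta$ and the whole path of $Z$, satisfies
\[
\lim_{M\to\infty}\liminf_{L\to\infty}\liminf_{n\to\infty}R_n(T_n;L,M)\ge\mathcal R.
\]

{\rm(b)} Suppose that the assumptions of Theorem \ref{thm:rate} hold for $t_n^*=t_{n,u_n}$, for every bounded sequence $u_n$. Then, for every $L$,
\[
\lim_{M\to\infty}\lim_{n\to\infty}R_n(\tilde t_n;L,M)=\mathcal R.
\]

In Case {\rm(B)} both statements remain true when the average over $|u|\le L$ is replaced by the supremum. Thus $\tilde t_n$ is locally asymptotically minimax, whereas the corresponding risk of $\hat t_n$ is $26$.
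\end{theorem}

The local experiment involves about $\vt^{-2}$ increments. To cover the whole range $n\vt^2\to\infty$, we need a Gaussian approximation of one increment with squared Hellinger error $O(h)$, without logarithmic loss. Write $d_H^2(P,Q)=1-\int\sqrt{dP\,dQ}$. The next lemma uses the idea of Bogachev, R\"ockner and Shaposhnikov (2016) of converting a difference of diffusion matrices into a drift.

\begin{lemma}\label{lem:step}
Let $\beta(t,y)$ and $\sigma(t,y)$ be bounded Borel functions, uniformly Lipschitz in $y$, with $S=\sigma^{\otimes2}$ uniformly positive definite. Let $dy_t=\beta(t,y_t)dt+\sigma(t,y_t)dW_t$ with $y_0=x$, and put $G_t=\int_0^tS(s,x)ds$. Then the squared Hellinger distance between the law of $y_h$ and $N(x,G_h)$ is at most $Ch$. The constant depends only on the dimensions and on the bounds just stated.
\end{lemma}

\begin{proof}
The density $p_t$ of $N(x,G_t)$ solves $\partial_tp=\frac12\mathrm{div}(S(t,x)\nabla p)$. In the weak sense this can be rewritten as
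\begin{gather*}
\partial_tp=\tfrac12\sum_{a,b}\partial_a\partial_b\big(S_{ab}(t,y)p\big)-\mathrm{div}(cp),\\
c(t,y)=\tfrac12\mathrm{div}_yS(t,y)-\tfrac12\big(S(t,y)-S(t,x)\big)G_t^{-1}(y-x).
\end{gather*}
Since $|c(t,y)|\le C(1+|y-x|^2/t)$, we have $\sup_t\int|c|^2p_t\,dy\le C$.

We use the superposition principle (Trevisan, 2016, Theorem 2.5). It states that a weakly continuous probability solution of such an equation, with $\int_0^h\int(|S|+|c|)p_t\,dy\,dt<\infty$, is the flow of marginals of a solution of the martingale problem with diffusion matrix $S$ and drift $c$. Let $\mathbb Q$ be this solution. Let $\mathbb P$ be the law of $(y_t)_{t\le h}$, which is the unique solution with diffusion matrix $S$ and drift $\beta$. Girsanov's theorem, applied up to the times at which $\int_0^t|c-\beta|^2ds$ reaches a given level, bounds the relative entropy:
\[
\mathrm{KL}(\mathbb Q\,|\,\mathbb P)\le\frac12\int_0^h\!\!\int|S^{-1/2}(c-\beta)|^2p_t\,dy\,dt\le Ch.
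\]
Taking marginals at time $h$ does not increase the entropy, and $d_H^2\le\mathrm{KL}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eff}]
(i) \emph{Reduction to a Gaussian model.} Fix $L$ and $M$. Let $l_n=\lceil Ln\varphi_n\rceil$, $N=\{[nt^*]-l_n+1,\dots,[nt^*]+l_n\}$ and $s_n=([nt^*]-l_n)/n$. We give the statistician the additional data $\mathcal H_n=(Z,(Y^n_t)_{t\le s_n})$. For $|u|\le L$, the law of $\mathcal H_n$ does not depend on $u$. By the Markov property, neither does the conditional law of the observations after the cells of $N$, given the earlier data. So $T_n$ is a randomized estimator based on $\mathcal H_n$ and the increments indexed by $N$.

Let $S_k'=S(X^n_{s_n},\theta_k^*)$, and define $\Sigma_i'(t)$ like $\Sigma_i(t)$ with $S_k'$ in place of $\bar S_k$. The variable $\gamma_n'=n\varphi_nq(S_0',S_1')$ is a function of $\mathcal H_n$, and $\gamma_n'/\gamma\to^p1$. Since $\sup_x|\ell_M(cx)-\ell_M(x)|\to0$ as $c\to1$, we may replace $\gamma$ by $\gamma_n'$ in the risk.

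For $i\in N$ put
\[
A_i=(S_0')^{1/2}\Big(n\int_{I_i}S(Z_t,Y^n_{t_{i-1}},\theta_0^*)dt\Big)^{-1/2},\qquad
\zeta_i=\sqrt n\,A_i(Y^n_{t_i}-Y^n_{t_{i-1}}).
\]
Given $\mathcal H_n$, this is an invertible transformation of the increments, and it does not involve $u$. Write $\Delta(x)=S(x,\theta_1^*)-S(x,\theta_0^*)$. By Lemma \ref{lem:step}, the conditional law of $\zeta_i$ given the earlier data is within squared Hellinger distance $Ch$ of the centred normal law with covariance
\[
\Sigma_i'(t_{n,u})+n\int_{I_i}1_{\{t\ge t_{n,u}\}}\big\{A_i\,\Delta(Z_t,Y^n_{t_{i-1}})\,\tp A_i-\Delta(X^n_{s_n})\big\}dt.
\]
We have $\max_{i\in N}|A_i-I_d|\to^p0$, and $\Delta/\vt$ converges locally uniformly to a continuous function. So the second term is $o_p(\vt)$, uniformly in $i\in N$. For uniformly positive definite matrices, $d_H^2(N(0,A),N(0,B))\le C|A-B|^2$. Therefore the squared Hellinger distances from the conditional laws to $N(0,\Sigma'_i(t_{n,u}))$ have sum
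\begin{equation}\label{hell}
O(\vt^{-2})\{h+o_p(\vt^2)\}=o_p(1).
\end{equation}

Let $\mathbb Q_{n,u}$ be the law under which $\mathcal H_n$ has its true distribution and, given $\mathcal H_n$, the $\zeta_i$ are independent $N(0,\Sigma'_i(t_{n,u}))$. We recall a standard fact (Jacod and Shiryaev, 2003, Section V.4). If two sequences of laws have the same initial marginals, and the sum of the squared Hellinger distances between their successive conditional laws tends to zero in probability under one of them, then their distance in variation tends to zero. By (\ref{hell}) and dominated convergence in $u$, the risk changes by $o(1)$ when it is computed under $\mathbb Q_{n,u}$.

(ii) \emph{The Bayes risk.} The log-likelihood of $\mathbb Q_{n,v}$ is, up to a constant,
\[
\Lambda_n(v)=-\frac12\sum_{i\in N}\big\{\log\det\Sigma_i'(t_{n,v})+\Sigma_i'(t_{n,v})^{-1}[\zeta_i^{\otimes2}]\big\}.
\]
The computations in the proofs of Theorems \ref{thm:B} and \ref{thm:A} apply to it, with $\bar S_k=S_k'$ and $V_i=\zeta_i^{\otimes2}$. They show that under $\mathbb Q_{n,u}$ the pair $(\gamma_n',\Lambda_n-\Lambda_n(u))$ converges in law to $(\gamma,\log\mathcal Z_u)$ in $\R\times C[-L,L]$.

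Let $\Pi_u^L$ be $\Pi_u$ conditioned on $[-L,L]$. For the uniform prior on $[-L,L]$, the risk of any estimator is at least the expected minimal posterior loss, which is a bounded continuous functional of the pair above. Hence
\begin{equation}\label{lb}
\liminf_nR_n(T_n;L,M)\ge\frac1{2L}\int_{-L}^LE\Big[\inf_a\int\ell_M(\gamma(a-v))\,\Pi_u^L(dv)\Big]du.
\end{equation}
Likewise, the risk of the posterior mean equals its expected posterior loss. In the limit this gives
\begin{equation}\label{id}
\frac1{2L}\int_{-L}^LE\,\ell_M\big(\gamma(\mathsf m(\Pi_u^L)-u)\big)du
=\frac1{2L}\int_{-L}^LE\Big[\int\ell_M\big(\gamma(\mathsf m(\Pi_u^L)-v)\big)\Pi_u^L(dv)\Big]du.
\end{equation}

(iii) \emph{Passage to the limit.} For integers $k$, the pair $(\gamma,\mathcal Z_{u+k}(\cdot+k))$ has the law of $(\gamma,\mathcal Z_u)$. Moreover $\mathcal Z_u$ decays exponentially a.s. So $\Pi_u$ conditioned on $[-L-k,L-k]$ tends to $\Pi_u$ in variation, together with its mean, as $L-|k|\to\infty$. Consequently, letting $L\to\infty$ in (\ref{lb}) and (\ref{id}) replaces $\frac1{2L}\int_{-L}^L$ by $\int_0^1$, and $\Pi_u^L$ by $\Pi_u$.

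Now let $M\to\infty$. By monotone convergence, (\ref{id}) yields $\mathcal R=\int_0^1E[\gamma^2\mathrm{Var}(\Pi_u)]du$. The infimum in (\ref{lb}) increases to $\gamma^2\mathrm{Var}(\Pi_u)$. Indeed, Fatou's lemma shows first that approximate minimizers remain bounded as $M\to\infty$, and then that the limit is at least this value. This proves (a).

(iv) By Theorems \ref{thm:B} and \ref{thm:A}, the integrand in $R_n(\tilde t_n;L,M)$ converges to $E\,\ell_M(\gamma(\mathsf m(\Pi_u)-u))$, which has period one in $u$. This gives (b). In Case (B), Theorem \ref{thm:B} applies along every bounded sequence $u_n$, and its limit does not depend on that sequence. So the convergence is uniform in $|u|\le L$, and the statements on the supremum follow.
\end{proof}

\section{Admissible covariates and necessity of the conditions}\label{sec:cov}

\begin{proposition}\label{prop:R}
Under {\rm[H]}, Condition {\rm[R]} holds in each of the following situations. Regularity in $x$ is understood to be uniform in $\theta$.
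\begin{description}
\item[(a)] Case {\rm(A)}.
\item[(b)] $S$ is locally $\alpha$-H\"older in $x$, and $\sup_{|t-s|\le h}|X^n_t-X^n_s|=o_p(\vt^{1/\alpha})$.
\item[(c)] $S$ is locally Lipschitz in $x$, and $X^n=Z$ or $X^n=(Z,Y^n)$, where $Z$ is any semimartingale.
\item[(d)] $S$ is locally Lipschitz in $x$, and $X^n=X$ is a vector of independent fractional Brownian motions with arbitrary Hurst indices. It need not be independent of $W$.
\end{description}
\end{proposition}

Situation (b) is that of IY. Riemann sums for functionals of semimartingales and fractional Brownian motions are studied in detail by Altmeyer (2021). We need a maximal bound, and we derive it from a general criterion: it is enough that the forward variance curve have bounded variation.

\begin{lemma}\label{lem:fwd}
Let $F$ be a real, square integrable, c\`adl\`ag process adapted to a filtration $(\cG_t)$, with $\|F_t-F_s\|_2\le\omega\le1$ for $|t-s|\le h$. Suppose that for each $s$ the curve $t\mapsto E[F_t\mid\cG_s]$ has a version whose total variation on $[s,1]$ has $L^2$-norm at most $K$. Then $a_i=n\int_{I_i}(F_t-F_{t_{i-1}})dt$ satisfies
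\[
E\max_{k\le j\le l}\Big|\sum_{i=k+1}^ja_i\Big|^2\le C(1+K)\,\omega\,(l-k)\qquad(0\le k\le l\le n),
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
We follow the argument for the maximal inequality of Dedecker and Rio (2000). Let $U_j=\sum_{i=k+1}^ja_i$ and $U_j^*=\max_{k\le i\le j}U_i\ge0$. Each $|E[a_i\mid\cG_{t_j}]|$ with $i>j$ is bounded by the variation of the forward curve over $I_i$. Hence $\|E[U_l-U_j\mid\cG_{t_j}]\|_2\le K$. Also $\|a_j\|_2\le\omega$, and so $EU_l^2\le(l-k)(\omega^2+2K\omega)$. Since $U^*$ increases only when it equals $U$,
\[
(U_l^*)^2\le2\sum_jU_j(U_j^*-U_{j-1}^*)=2U_lU_l^*-2\sum_j(U_l-U_j)(U_j^*-U^*_{j-1}).
\]
Use $2U_lU_l^*\le\frac12(U_l^*)^2+2U_l^2$ and $0\le U_j^*-U_{j-1}^*\le|a_j|$, and condition the $j$th term on $\cG_{t_j}$. This gives $E(U_l^*)^2\le4EU_l^2+4(l-k)K\omega$. The same bound holds for $-F$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:R}]
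(a) Here $\vt$ is constant, so it suffices to show that $\sup_{p\ge1}p^{-1}\sum_{|i-k^*|\le p}|\rho_i^k|\to^p0$. For $p\le\delta n$ the average is small when $\delta$ is small, by continuity of $X$ at $t^*$. For $p>\delta n$ it is at most $\delta^{-1}h\sum_i|\rho^k_i|$. This tends to zero in probability because a c\`adl\`ag path is bounded and a.e.\ continuous.

(b) We have $\max_i|\rho_i^k|=o_p(\vt)$, and Lemma \ref{lem:arr}(c) applies.

(c) Write $X^n=X_0^n+M+A$, with $M$ a locally square integrable martingale and $A$ of finite variation. Since $Z$ does not jump at the deterministic time $t^*$, we can choose $M$ and $A$ so that neither does. Let $J$ be a union of consecutive cells, and consider
\[
\sum_{I_i\subset J}\sup_{t\in I_i}|X^n_t-X^n_{t_{i-1}}|^2.
\]
The contribution of $A$ is bounded by the square of its variation over $J$. By Doob's inequality, the contribution of $M$ is dominated, in the sense of Lenglart, by four times the increment of $\Tr\langle M\rangle$ over $J$. Both quantities are $O_p(1)$ for $J=[0,1)$, and $o_p(1)$ when $J$ shrinks to $t^*$; for the component $Y^n$ this follows from [H]. As $S$ is locally Lipschitz, the second criterion of Lemma \ref{lem:arr}(c) applies.

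(d) By localization, we may replace each entry of $S(\cdot,\theta_k^*)$ by a function $f$ that is globally Lipschitz, uniformly in $n$. Condition [R] then depends only on the law of $X$. So we may represent a component of index $H$ as
\[
c\int_{-\infty}^t\big\{(t-y)^{H-1/2}-(-y)_+^{H-1/2}\big\}dB_y,
\]
and let $(\cG_t)$ be the filtration of the driving Wiener processes. Given $\cG_s$, the components at time $t>s$ are independent and normal. A component has standard deviation $c'(t-s)^H$ and a mean $\pi_s(t)$ that satisfies
\[
\|\partial_t\pi_s(t)\|_2=c\,|H-\tfrac12|\Big(\int_{-\infty}^s(t-y)^{2H-3}dy\Big)^{1/2}\le C(t-s)^{H-1}.
\]
This is integrable in $t$, and the standard deviation is monotone. Since $f$ is Lipschitz, the variation of $t\mapsto E[f(X_t)\mid\cG_s]$ is bounded in $L^2$, uniformly in $s$ and $n$. Lemma \ref{lem:fwd} applies with $\omega=Ch^{H_0}$, where $H_0$ is the smallest index. It gives $E[(\rho^k)^\sharp(x)^2]\le Cxh^{H_0}$, and (\ref{dyadic}) completes the proof.
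\end{proof}

The contrast of IY weights $Q_i$ by a function of $X_{t_{i-1}}$. For a rough covariate this destroys the cancellation used above.

\begin{proposition}\label{prop:fail}
Let $d=r=1$, $b^n=0$ and $S(x,\theta)=\theta e^x$. Let $X$ be a fractional Brownian motion of index $H<1/4$, independent of $W$. Take $\theta_0^*=1$ and $\theta_1^*=1+\vt$, with $n^{-1/2}\ll\vt\ll n^{-2H}$. Then Theorem \ref{thm:B} applies, but the estimator of IY computed with the true parameter values tends to $0$ in probability.
\end{proposition}

\begin{proof}
The first assertion follows from Proposition \ref{prop:R}(d). The estimator of IY minimizes a contrast $\Phi_n$ for which
\[
\Phi_n(t)-\Phi_n(0)=\frac{\vt}{1+\vt}\sum_{i\le nt}\big\{Q_ie^{-X_{t_{i-1}}}-1+O(\vt)\big\}.
\]
Here $Q_ie^{-X_{t_{i-1}}}=g_i^2\,n\int_{I_i}\theta^n_se^{X_s-X_{t_{i-1}}}ds$, where the $g_i$ are independent standard normal variables, independent of $X$. Expand the exponential. Uniformly in $t$, the sum multiplied by $h$ equals
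\[
\sum_{i\le nt}\int_{I_i}\Big\{(X_s-X_{t_{i-1}})+\tfrac12(X_s-X_{t_{i-1}})^2\Big\}ds+O_p(n^{-1/2}+\vt+h^{3H}).
\]
The linear part is $O_p(n^{-1/2})$ by Lemma \ref{lem:fwd}. By self-similarity and the ergodic theorem, the quadratic part is $h^{2H}\{t/(4H+2)+o_p(1)\}$, uniformly in $t$. Therefore $(\Phi_n(t)-\Phi_n(0))/(n^{1-2H}\vt)$ converges uniformly in probability to $t/(4H+2)$.
\end{proof}

One would like Theorem \ref{thm:rate} to hold for every continuous covariate, and without [B]. The last proposition shows that no estimator can achieve this. In all three examples $d=r=1$ and $b^n=0$.

\begin{proposition}\label{prop:nec}
Let $0<\vt\to0$.
\begin{description}
\item[(a)] If $\liminf n\vt^2<\infty$, no estimator is consistent at both $t^*=1/4$ and $t^*=1/2$ in the model $S=\theta$, $\theta_0^*=1$, $\theta_1^*=1+\vt$.
\item[(b)] Let $S(x,\theta)=\theta+x$ for $x\ge0$, with known $\theta_0^*=1$ and $\theta_1^*=1+\vt$. Every sequence of estimators is inconsistent for some $t^*\in\{1/4,1/2\}$ and some deterministic continuous covariate that does not depend on $n$. If $\vt=n^{-H}$ with $0<H<1/2$, this covariate can be taken $H$-H\"older. Then $\sup_{x\ge1}(\rho^k)^\sharp(x)/x$ is bounded, so convergence to zero in {\rm[R]} cannot be weakened to boundedness.
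\item[(c)] If $n\vt^2\to\infty$, there is a model with two parameter sequences in Case {\rm(B)}, both satisfying {\rm[H]}, {\rm[R]} and {\rm[A]}, such that no estimator is consistent under both.
\end{description}
\end{proposition}

\begin{proof}
(a) The relative entropy of the two laws is $O(n\vt^2)$. Along a subsequence, their distance in variation therefore stays away from its maximal value.

For (b) and (c), choose increasing powers of two $n_j\ge8$ with $\sum_j2^j\vartheta_{n_j}<\infty$.

(b) For $\omega\in\{0,1\}^{\mathbb N}$ put
\[
X^\omega_t=1_{[1/4,1/2]}(t)\sum_j\omega_j\vartheta_{n_j}\{1-\cos(2\pi n_jt)\}.
\]
This function is continuous. If $\vt=n^{-H}$, it is $H$-H\"older because the series is lacunary, and then $\max_i|\rho_i^k|=O(\vt)$.

Let $n=n_j$. The $j$th term vanishes at all sampling times, and it adds $h\omega_j\vt$ to the variance of each increment inside $[1/4,1/2]$. So, with the other coordinates of $\omega$ fixed, the data have the same law under $(\omega_j,t^*)=(1,1/2)$ as under $(0,1/4)$. Draw the $\omega_j$ and $t^*\in\{1/4,1/2\}$ independently and uniformly. For every $j$, the average of $P[|T_{n_j}-t^*|\ge1/8]$ is then at least $1/4$. By Fatou's lemma, the upper limit of this probability is at least $1/4$ for some fixed $(\omega,t^*)$.

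(c) Let $\chi\ge0$ be smooth and supported in $(3/4,3/2)$, with $\chi(1)=1$. Let $\psi_j$ be a continuous trapezoid that equals $1_{[1/4,1/2]}$ outside two cells of the $n_j$th grid. Take $X_t=t$, $\theta=(a,c)\in[1/2,2]\times[-1,1]$ and
\[
S(t,\theta)=a+\sum_j\vartheta_{n_j}\psi_j(t)\chi(2^jc).
\]
Both $S$ and $\partial_\theta S$ are continuous. Let $a$ change from $1$ to $1+\vt$, with $c$ unchanged. In the first sequence, $t^*=1/4$ and $c=0$. In the second, $t^*=1/2$, and $c=2^{-j}$ if $n=n_j$, while $c=0$ for all other $n$. In both, $\theta^*=(1,0)$, $D=1$ and $\sum_i|\rho_i^k|\le2\vt$. So [H], [A] and [R] hold. For $n=n_j$ the two laws differ only in the variances of two increments, and by a factor $1+O(\vt)$. Their distance in variation tends to zero along $n_j$.
\end{proof}

\end{document}
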